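\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\forces}{\Vdash}
\newcommand{\V}{\mathbf{V}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\con}{\mathfrak{c}}
\newcommand{\Hchi}{\mathcal{H}(\chi)}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\conc}{{}^{\frown}}
\newcommand{\Proof}{\noindent\textsc{Proof:}\hspace{0.2in}}
\newcommand{\QED}{\hfill\rule{6pt}{6pt}\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]

\title{A short way from collapse to diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ros\l anowski and Shelah that
$\diamondsuit_{\omega_1}$ is forced by every proper forcing notion which has
size at most $\con$ and collapses $\omega_2$. The combinatorics is reduced to
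Fodor's lemma and a Bernstein diagonalization.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Carlson and Laver \cite{CL} showed in 1989 that adding a Sacks real to a model
of CH makes $\diamondsuit_{\omega_1}$ true. Ros\l anowski and Shelah \cite{RoSh}
weakened the hypothesis to $\mathfrak{d}=\omega_1$, and found a general reason
behind this: a proper forcing notion of size at most $\con$ cannot collapse
$\omega_2$ without adding a $\diamondsuit_{\omega_1}$-sequence. Their proof
combines club guessing with repeated use of a partition theorem for trees due to
Rubin and Shelah \cite{RuSh}. These give trees of models whose traces on
$\omega_2$ lie in prescribed intervals. The trees are decorated with partial
names and sorted into equivalence classes, and each term of the diamond sequence
is then assembled along an antichain of generic conditions.

Here we prove the same theorem, under the same hypotheses, without these tools.
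From \cite{RoSh} we keep two ideas: the collapsing function reveals the trace of
a countable model on $\omega_2$, and $\con$ tasks can be given to different
branches of trees of models. The simplification comes from noticing that
\emph{one countable name serves all the branches of a tree at once}. We
therefore need no control over where the traces lie. It is enough that different
branches have different traces, and such a tree is obtained by splitting
stationary sets.

Both lemmas below adapt old arguments, and both are proved in full.
Lemma~\ref{tree} is a version of the argument by which Baumgartner and Taylor
\cite{BT} showed that clubs in $[\omega_2]^{\omega}$ have at least $\con$
elements. Lemma~\ref{colouring} is Bernstein's construction. The two together
are close in spirit to Shelah's ZFC diamond on $[\lambda]^{\omega}$,
$\lambda\geq\omega_2$ (see \cite{Sh86}, \cite{Shi}). Among later work, Foreman
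and Todorcevic \cite{FT} code information into countable sets of ordinals by
oscillation, and Todorcevic \cite{To} studies how proper and semi-proper forcing
notions collapse the continuum. (We know \cite{To} only from its abstract, and
so cannot compare proofs with it.) None of these results is used below.
\medskip

\noindent\textbf{Notation:}\hspace{0.15in}
As in \cite{RoSh}, $p\leq q$ means that $q$ is the stronger condition. The
symbols $\omega_2$ and $\con=2^{\aleph_0}$ always have their ground model
meaning, and $S^2_0=\{\alpha<\omega_2:\mathrm{cf}(\alpha)=\omega\}$. Countable
sets may be finite, and $g[\zeta]=\{g(\xi):\xi<\zeta\}$. Given sets $a_s$ for
$s\in 2^{<\omega}$, we write
\[a_x=\bigcup_{n<\omega}a_{x\rest n}\qquad\mbox{for }x\in 2^\omega.\]

The letter $\chi$ denotes a large regular cardinal. The structure $\Hchi$
carries $\in$ and a fixed well-ordering. It has definable Skolem functions, so
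the intersection of any nonempty family of its elementary submodels is an
elementary submodel.

We need only the basic facts about properness \cite[Chapter III]{Sh98}. A proper
forcing notion $\p$ preserves $\omega_1$. If $\chi$ is large enough,
$N\prec\Hchi$ is countable, $\p\in N$ and $p\in\p\cap N$, then there is an
$(N,\p)$-generic condition $q\geq p$. Whenever such a $q$ belongs to a
$\V$-generic filter $G$,
\begin{description}
\item[(a)] $G\cap N$ meets every dense subset of $\p$ which is in $N$;
\item[(b)] $N[G]$ is an elementary submodel of $(\Hchi^{\V[G]},\in)$ with the
same ordinals as $N$.
\end{description}

\section{Continuum many traces}

This section takes place in the ground model and does not involve forcing.

\begin{definition}
A {\em fan} is a family $\{a_x:x\in 2^\omega\}$, where the sets $a_s$
($s\in 2^{<\omega}$) are countable subsets of $\omega_2$ and $a_x\neq a_y$
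whenever $x\neq y$.
\end{definition}

Thus a fan has $\con$ members but is described by countably many ordinals.

\begin{lemma}[after Baumgartner and Taylor \cite{BT}]
\label{tree}
For each $z\in\Hchi$ there are countable models $N_s\prec\Hchi$
($s\in 2^{<\omega}$) such that $z\in N_\emptyset$, $N_s\subseteq N_t$ for
$s\subseteq t$, and $\{N_x\cap\omega_2:x\in 2^\omega\}$ is a fan.
\end{lemma}

\Proof For each $\alpha\in S^2_0$ choose a countable $M_\alpha\prec\Hchi$ such
that $z\in M_\alpha$ and $M_\alpha\cap\alpha$ is unbounded in $\alpha$. For
$S\subseteq S^2_0$ and $\xi<\omega_2$ let
\[S(\xi,0)=\{\alpha\in S:\xi\notin M_\alpha\},\qquad
  S(\xi,1)=\{\alpha\in S:\xi\in M_\alpha\}.\]

\begin{claim}
If $S\subseteq S^2_0$ is stationary then, for some $\xi<\omega_2$, both
$S(\xi,0)$ and $S(\xi,1)$ are stationary.
\end{claim}

\noindent Why? Given $\beta<\omega_2$, send each $\alpha\in S$ above $\beta$ to
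an element of $M_\alpha\cap[\beta,\alpha)$. Fodor's lemma yields $\xi\geq\beta$
with $S(\xi,1)$ stationary. So there are unboundedly many such $\xi$; let $B$
consist of $\omega_1$ of them. No $M_\alpha$ includes $B$, and therefore
$S=\bigcup_{\xi\in B}S(\xi,0)$. A union of $\omega_1$ nonstationary subsets of
$\omega_2$ is nonstationary, so $S(\xi,0)$ is stationary for some $\xi\in B$.
This proves the claim.
\medskip

Starting from $S_\emptyset=S^2_0$, use the claim to choose ordinals $\xi_s$ so
that the sets $S_{s\conc i}=S_s(\xi_s,i)$ are stationary for all
$s\in 2^{<\omega}$ and $i<2$. Put
\[N_s=\bigcap_{\alpha\in S_s}M_\alpha.\]
These are countable elementary submodels containing $z$. They increase along
branches because the sets $S_s$ decrease. Suppose that $x\supseteq s\conc 1$ and
$y\supseteq s\conc 0$. Then $\xi_s\in N_{s\conc 1}\subseteq N_x$. On the other
hand, for $t\supseteq s\conc 0$ we have
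$\emptyset\neq S_t\subseteq S_s(\xi_s,0)$ and hence $\xi_s\notin N_t$. So
$\xi_s\notin N_y$, and $N_x\cap\omega_2\neq N_y\cap\omega_2$. \QED

\begin{lemma}
\label{colouring}
Assume $\omega_2\leq\con$ and $0<|\Sigma|\leq\con$. Then there is a function
$F:[\omega_2]^{\leq\omega}\longrightarrow\Sigma$ which maps every fan onto
$\Sigma$.
\end{lemma}

\Proof There are at most $\aleph_2^{\aleph_0}=\con$ fans. Let
$\langle(K_i,\sigma_i):i<\con\rangle$ list all pairs consisting of a fan and an
element of $\Sigma$. Since $|K_i|=\con$, we can recursively choose
$b_i\in K_i\setminus\{b_j:j<i\}$. Let $F(b_i)=\sigma_i$, and define $F$
arbitrarily elsewhere. \QED

\section{Collapse $\omega_2$ and read off the diamond}

\begin{theorem}[Ros\l anowski and Shelah \cite{RoSh}]
\label{main}
Let $\p$ be a proper forcing notion with $|\p|\leq\con$ and
$\forces_\p|\omega_2^{\V}|=\omega_1$. Then $\forces_\p\diamondsuit_{\omega_1}$.
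\end{theorem}

\Proof Forcing notions of size at most $\omega_1$ preserve $\omega_2$, so
$\omega_2\leq|\p|\leq\con$. Let $\Sigma$ be the family of all countable subsets
of $\omega_1\times\p$; then $|\Sigma|\leq\con$. We treat each $\sigma\in\Sigma$
as a name, whose value under a generic filter $G$ is
\[\sigma^G=\{\xi:(\exists r\in G)((\xi,r)\in\sigma)\}.\]
Fix $F:[\omega_2]^{\leq\omega}\longrightarrow\Sigma$ as in
Lemma~\ref{colouring}, and a name $\dot g$ for a function from $\omega_1$ onto
$\omega_2^{\V}$. In $\V[G]$, with $g=\dot g^G$, define for $\zeta<\omega_1$
\[A_\zeta=\begin{cases}
F(g[\zeta])^G\cap\zeta & \mbox{if } g[\zeta]\in\V,\\
\emptyset & \mbox{otherwise.}
\end{cases}\]
We show that this is forced to be a $\diamondsuit_{\omega_1}$-sequence. Let
$p\in\p$, let $\dot A$ name a subset of $\omega_1$, and let $\dot D$ name a club
in $\omega_1$. It suffices to find $q\geq p$ and $\zeta<\omega_1$ such that $q$
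forces ``$\zeta\in\dot D$ and $\dot A_\zeta=\dot A\cap\zeta$''.

Take $\chi$ large enough and apply Lemma~\ref{tree} to
$z=(\p,p,\dot g,\dot A,\dot D)$. Restrict $\dot A$ to the whole tree of models,
putting
\[\sigma=\Big\{(\xi,r)\in(\omega_1\times\p)\cap\bigcup_{s\in 2^{<\omega}}N_s:\
r\forces\xi\in\dot A\Big\}.\]
This set is countable, so $\sigma\in\Sigma$. As $F$ maps every fan onto
$\Sigma$, there is $x\in 2^\omega$ with
\[F(N_x\cap\omega_2)=\sigma.\]
The set $N=N_x$ is the union of a countable elementary chain, so it is a
countable elementary submodel of $\Hchi$ containing $z$. Let
$\zeta=N\cap\omega_1$ and let $q\geq p$ be $(N,\p)$-generic. Consider any
generic filter $G$ containing $q$, and write $A=\dot A^G$, $D=\dot D^G$.

By (b), $N[G]$ is an elementary submodel containing $D$ and $g$, and
$N[G]\cap\omega_1=\zeta$. Hence $D\cap\zeta$ is unbounded in $\zeta$, which
gives $\zeta\in D$. By elementarity and (b) we also have
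\[g[\zeta]=N[G]\cap\omega_2^{\V}=N\cap\omega_2^{\V}.\]
Consequently $g[\zeta]\in\V$, $F(g[\zeta])=\sigma$ and
$A_\zeta=\sigma^G\cap\zeta$.

The definition of $\sigma$ gives $\sigma^G\subseteq A$. Conversely, let
$\xi\in A\cap\zeta$. The conditions deciding ``$\xi\in\dot A$'' form a dense set
which is in $N$, so by (a) one of them, say $r$, is in $G\cap N$. Then
$r\forces\xi\in\dot A$ and $(\xi,r)\in N$, so $(\xi,r)\in\sigma$ and
$\xi\in\sigma^G$. Thus $A_\zeta=A\cap\zeta$, as required. \QED

\noindent\textsc{Remark:}\hspace{0.15in}
The same sequence $\langle A_\zeta:\zeta<\omega_1\rangle$ witnesses
$\diamondsuit(E)$ for every stationary $E\subseteq\omega_1$ from the ground
model. To see this, choose the models in the proof of Lemma~\ref{tree} so that
$M_\alpha\cap\omega_1\in E$. For some $\zeta\in E$ the set
$\{\alpha\in S^2_0:M_\alpha\cap\omega_1=\zeta\}$ is stationary; take it as
$S_\emptyset$. Then $N_x\cap\omega_1=\zeta$ for every $x$, so the correct guess
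found in the proof of Theorem~\ref{main} is made at a point of $E$.

\end{document}
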